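\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Area and compactness for immersed $f$-minimal surfaces]{Area, self-intersection and compactness for immersed $f$-minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^3,\bar g,e^{-f}d\mu)$ be a closed weighted manifold with positive Bakry-\'Emery Ricci curvature, or the Gaussian space. We prove that a properly immersed $f$-minimal surface of genus $g$ whose self-intersection set has length $\ell$ has weighted area at most $C(1+g+\sqrt{\ell})$. The exponent of $\ell$ is sharp. This extends the area estimate of Choi-Wang from embeddings to arbitrary immersions, and it applies to minimal surfaces in $\mathbb S^3$ and to self-shrinkers in $\mathbb R^3$. We deduce a compactness theorem that assumes neither embeddedness nor an area bound.
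\end{abstract}

\maketitle

\section{Introduction}

A surface $\Sigma$ immersed in a smooth metric measure space $(M^3,\bar g,e^{-f}d\mu)$ is $f$-minimal if it is a critical point of the weighted area $V_f(\Sigma)=\int_\Sigma e^{-f}d\sigma$, that is, if
$$H=\langle\on f,\nu\rangle .$$
Constant $f$ gives minimal surfaces, and $f=|x|^2/4$ on $\mathbb R^3$ gives the self-shrinkers of mean curvature flow. When $\Ric_f=\Ric+\on^2f$ is positive, the theory of embedded $f$-minimal surfaces is modeled on the following result.

\begin{theorem}[Choi-Wang \cite{CW}, Choi-Schoen \cite{CS}]\label{classical}
Let $M^3$ be closed with positive Ricci curvature. A closed embedded minimal surface of genus $g$ in $M$ has area at most $C(M)(1+g)$, and the space of these surfaces is smoothly compact.
\end{theorem}

Colding-Minicozzi \cite{CM1} obtained compactness for embedded self-shrinkers with bounded genus and area growth. Cheng-Mejia-Zhou \cite{CMZ} extended this to complete embedded $f$-minimal surfaces with bounded genus and weighted area, when $\Ric_f\ge k>0$. The area bound in Theorem \ref{classical} comes from a lower bound for the first eigenvalue and the inequality of Yang-Yau \cite{YY}. Weighted versions of the eigenvalue bound are proved in \cite{DX,CMZ2,BT,CZ}.

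For immersed surfaces both the eigenvalue bound and the area bound are false. Here are some examples.
\begin{itemize}
\item A union of $N$ great spheres in $\mathbb S^3$ has genus zero and area $4\pi N$.
\item Lawson's immersed minimal tori in $\mathbb S^3$ \cite{L} have unbounded area.
\item The cylinders over the Abresch-Langer curves \cite{AL} are connected self-shrinkers of genus zero with unbounded Gaussian area.
\end{itemize}
In the first example any two sheets meet, so the self-intersection grows like the square of the area. We prove that at least this much self-intersection occurs whenever the area is large compared with the genus.

For an immersion $\iota:\Sigma\to M$ and a compact set $\Omega\subset M$, put
$$D=\{(x,y)\in\Sigma\times\Sigma:\ x\ne y,\ \iota(x)=\iota(y)\},$$
$$\ell_\Omega(\Sigma)=\mathcal H^1\big(\{(x,y)\in D:\iota(x)\in\Omega\}\big),$$
where $\Sigma\times\Sigma$ has the product metric. If $\Sigma$ has only transverse double curves, $\ell_\Omega(\Sigma)$ is $2\sqrt2$ times their length in $\Omega$. For noncompact $M$ we use the following condition at infinity.

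\begin{definition}\label{conf}
A complete space $(M^3,\bar g,e^{-f}d\mu)$ is \emph{confining} if $M$ is compact, or if there is a smooth proper function $h:M\to[0,\infty)$ such that
$$q(p):=\max_{\Pi}\ \tr_\Pi\on^2h-\langle\on f,\on h\rangle\longrightarrow-\infty\quad\text{as }p\to\infty,$$
where $\Pi$ ranges over the planes in $T_pM$.
\end{definition}

The Gaussian space is confining, with $h=|x|^2$. So is the shrinking cylinder $\mathbb S^2\times\mathbb R$, with $h=t^2$. Our main result is the following.

\begin{theorem}\label{main}
Let $(M^3,\bar g,e^{-f}d\mu)$ be confining with $\Ric_f\ge k>0$. There are a compact set $\Omega\subset M$ and a constant $C$, depending only on $(M,\bar g,f)$, with the following property. If $\Sigma$ is a properly immersed $f$-minimal surface without boundary and of finite genus $g$, then $V=V_f(\Sigma)$ is finite and
\begin{equation}\label{main1}
V^2\le e^{C(1+g/V)}\big(V+\ell_\Omega(\Sigma)\big).
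\end{equation}
In particular,
\begin{equation}\label{main2}
V_f(\Sigma)\le C\Big(1+g+\sqrt{\ell_\Omega(\Sigma)}\Big).
\end{equation}
\end{theorem}

The surface need not be connected, orientable or two-sided. The square root in (\ref{main2}) is optimal, even for connected surfaces of genus zero (Remark \ref{sharp}). The entropy of a properly immersed self-shrinker in $\mathbb R^3$ equals $V_f/4\pi$ \cite{CM2,DX}. Hence we have

\begin{cor}
There are absolute constants $C$ and $R$ such that:
\begin{itemize}
\item a closed immersed minimal surface $\Sigma$ of genus $g$ in $\mathbb S^3$ has area at most $C(1+g+\sqrt{\ell_{\mathbb S^3}(\Sigma)})$;
\item a properly immersed self-shrinker $\Sigma$ of genus $g$ in $\mathbb R^3$ has entropy at most $C(1+g+\sqrt{\ell_{\bar B_R}(\Sigma)})$.
\end{itemize}
\end{cor}

For instance, the Clifford torus is the only embedded minimal torus in $\mathbb S^3$, by Brendle's theorem \cite{B}. The corollary says that a minimal torus of large area $V$ intersects itself in length at least $cV^2$. Theorem \ref{main} also gives a compactness theorem.

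\begin{theorem}\label{compact}
Let $M$ and $\Omega$ be as in Theorem \ref{main}. Let $\Sigma_i$ be properly immersed $f$-minimal surfaces without boundary, of genus at most $g$, with $\sup_i\ell_\Omega(\Sigma_i)<\infty$.
\begin{enumerate}
\item A subsequence converges smoothly, with finite multiplicity, away from a locally finite set $\mathcal S$. The limit is a nonempty immersed $f$-minimal surface in $M\setminus\mathcal S$ of finite weighted area.
\item If $\ell_{\Omega'}(\Sigma_i)\to0$ for every compact $\Omega'$, then the convergence is smooth with multiplicity one on all compact subsets of $M$, and the limit is properly embedded with genus at most $g$.
\end{enumerate}
In particular, if $M$ is compact, there is $\ell_0(M,\bar g,f,g)>0$ such that a closed immersed $f$-minimal surface of genus at most $g$ with $\ell_M(\Sigma)<\ell_0$ is embedded.
\end{theorem}

The proof of Theorem \ref{main} uses no eigenvalue estimate. It starts from the classical fact that two close disjoint sheets differ by an almost Jacobi field $u>0$. Integrating $\Delta_f\log u$, as in Fischer-Colbrie-Schoen \cite{FCS}, then gives a stability inequality, which contradicts $\Ric_f>0$. This mechanism underlies \cite{CM1,CMZ}, and the logarithm of the separation between sheets is also central in Bamler-Kleiner \cite{BK}.

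For an embedded surface one can compare each sheet with the next one. For an immersed surface this gives only a linear lower bound on $\ell$, since it uses about $V$ pairs of sheets. We integrate over a surface that parametrizes a definite proportion of all pairs. This surface may concentrate on clusters of sheets with many necks, where cutoff functions have large energy. To prevent this we weight each pair according to the number of sheets lying between its two members.

The paper is organized as follows. Section \ref{prelim} fixes notation. Section \ref{scale} estimates the part of $\Sigma$ near which the curvature is large. Section \ref{sheets} studies pairs of nearby sheets. Theorem \ref{main} is proved in Section \ref{area} and Theorem \ref{compact} in Section \ref{cpt}.

\section{Preliminaries}\label{prelim}

A bar marks quantities on $M$. The surface $\Sigma$ is nonempty and has no boundary, and $\iota:\Sigma\to M$ is a proper $f$-minimal immersion, so the induced metric is complete. The genus of $\Sigma$ is the sum of the genera of its components, a nonorientable component being replaced by its orientation cover. We write $d_\Sigma$ for the intrinsic distance, $B_r(x)$ for intrinsic balls, $A$ for the second fundamental form and $K$ for the Gauss curvature. Functions on $M$ are pulled back to $\Sigma$ without change of notation.

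Let $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$. Since the mean curvature vector is $-(\on f)^\perp$, every smooth function $\varphi$ on $M$ satisfies
\begin{equation}\label{lap}
\Delta_f\varphi=\tr_{T\Sigma}\on^2\varphi-\langle\on f,\on\varphi\rangle .
\end{equation}
The linearization of the weighted mean curvature $H-\langle\on f,\nu\rangle$ on normal graphs over $\Sigma$ is $-L_f$, where (see \cite{CMZ})
$$L_f=\Delta_f+|A|^2+\Ric_f(\nu,\nu).$$

We use the standard local description of surfaces with bounded curvature, combined with interior elliptic estimates:

\smallskip
\noindent(G) \emph{For each compact subset of $M$ there are positive constants $r_0,c,C_j$ as follows. If $\iota(x)$ lies in this subset, $r\le r_0$, and $|A|\le1/r$ on $B_r(x)$, then $\iota$ embeds $B_{cr}(x)$ as a graph over $T_x\Sigma$ in normal coordinates, and $|\nabla^jA|\le C_jr^{-j-1}$ there.}

\section{Weighted area, total curvature and the curvature scale}\label{scale}

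From now on $M$ is as in Theorem \ref{main}. The letters $c,C$ denote positive constants that depend only on $(M,\bar g,f)$.

\begin{lemma}\label{tight}
There is a compact set $\Omega_0\subset M$, independent of $\Sigma$, such that $V=V_f(\Sigma)<\infty$ and $V_f(\iota^{-1}\Omega_0)\ge\frac34V$.
\end{lemma}

\noindent\textbf{Proof}. If $M$ is compact take $\Omega_0=M$. Otherwise choose $q_0>0$ with $q\le q_0$, and let $\Omega_0=\{q\ge-3q_0\}$. Let $\theta$ be smooth, concave and eventually constant, with $\theta'=1$ on $[0,j]$. By properness and (\ref{lap}),
$$0=\int_\Sigma\Delta_f\theta(h)\,e^{-f}d\sigma\le\int_\Sigma\theta'(h)\,q\,e^{-f}d\sigma .$$
Letting $j\to\infty$ gives $3V_f(\Sigma\setminus\iota^{-1}\Omega_0)\le V_f(\iota^{-1}\Omega_0)<\infty$.
\qed

\medskip
Fix a compactly supported Lipschitz function $\zeta:M\to[0,1]$ with
\begin{equation}\label{zeta}
\zeta=1\ \text{on }\Omega_0,\qquad|\on\zeta|^2\le k/1000 .
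\end{equation}
For $j=1,\dots,4$, let $\Omega_j$ be the closed $j$-neighborhood of the support of $\zeta$, and let $\Sigma^{j}=\iota^{-1}\Omega_j$. On $\Sigma^4$ the measures $d\sigma$ and $e^{-f}d\sigma$ are comparable, so $\Area(\Sigma^4)\le CV$. We will prove Theorem \ref{main} with $\Omega=\Omega_2$, and we write $\ell=\ell_{\Omega_2}(\Sigma)$.

The next lemma is a form of Ilmanen's local Gauss-Bonnet estimate \cite{I}. We include the argument.

\begin{lemma}\label{GB}
$\displaystyle\int_{\Sigma^3}(1+|A|^2)\,d\sigma\le C(g+V)$.
\end{lemma}

\noindent\textbf{Proof}. We may assume that $\Sigma$ is orientable. Let $\varphi=\eta^2$, where $\eta:M\to[0,1]$ is smooth, equals $1$ on $\Omega_3$ and is supported in $\Omega_4$. For a regular value $t\in(0,1)$ of $\varphi$ on $\Sigma$, the compact surface $U_t=\{\varphi\ge t\}$ has Euler characteristic at least $-2g-b_t$, where $b_t$ is the number of its boundary curves. Embed $M$ isometrically in a Euclidean space. Fenchel's theorem gives $2\pi b_t\le\int_{\partial U_t}(|\kappa|+|A|+C)$, where $\kappa$ is the geodesic curvature. By Gauss-Bonnet,
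$$-\int_{U_t}K\,d\sigma\le4\pi g+\int_{\partial U_t}(2|\kappa|+|A|+C).$$
We have $|\nabla\varphi|\le C\eta$ and $|\kappa||\nabla\varphi|\le|\nabla^2\varphi|\le C+C\eta|A|$. Integrating in $t$ and using the coarea formula,
$$-\int_\Sigma\eta^2K\,d\sigma\le4\pi g+C\int_{\Sigma^4}(1+\eta|A|)\,d\sigma .$$
On $\Sigma^4$ the Gauss equation and $|H|\le C$ give $|K+\frac12|A|^2|\le C$. The term $\eta|A|$ can now be absorbed.
\qed

\medskip
Let $r_0<1/10$ be as in (G) for $\Omega_4$. Define the \emph{curvature scale}
$$\rho(x)=\sup\{r\in(0,r_0]:\ |A|\le1/r\text{ on }B_r(x)\}.$$
It is positive and $1$-Lipschitz.

\begin{lemma}\label{small}
For $0<t\le r_0$ we have $\Area(\Sigma^2\cap\{\rho<t\})\le Ct^2(g+V)$.
\end{lemma}

\noindent\textbf{Proof}. Let $Z$ be the set of points within distance $t$ of $\Sigma^2$ at which $|A|>1/t$. We first recall why
\begin{equation}\label{epsreg}
\int_{B_{t/2}(p)}|A|^2d\sigma\ge c\qquad\text{for }p\in Z
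\end{equation}
(cf.\ \cite{CS}). Let $z$ maximize $(t/2-d_\Sigma(p,\cdot))|A|$ on the closed ball, and put $\lambda=|A|(z)\ge1/t$. Then $B_{1/(4\lambda)}(z)\subset B_{t/2}(p)$, and $|A|\le2\lambda$ on this ball. By (G), $|A|\ge\lambda/2$ on a disk about $z$ of area $c\lambda^{-2}$. This proves (\ref{epsreg}).

Choose a maximal $t$-separated set $\{p_1,\dots,p_n\}\subset Z$. By (\ref{epsreg}) and Lemma \ref{GB}, $n\le C(g+V)$. The set to be estimated lies in $U=\bigcup_jB_{2t}(p_j)\subset\Sigma^3$.

We bound the area of $U$ as in Fiala \cite{F}. Up to a null set, $U$ is swept out exactly once by the geodesic segments that minimize the distance to $\{p_j\}$. Along each segment the polar Jacobian $\mathcal J$ satisfies $\mathcal J''=-K\mathcal J$, $\mathcal J(0)=0$ and $\mathcal J'(0)=1$. Hence $\mathcal J(r)\le r(1+\int|K|\mathcal J)$, the integral being taken over the segment. Integrating in the radius and the angle,
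$$\Area(U)\le2t^2\Big(2\pi n+\int_U|K|\,d\sigma\Big)\le Ct^2(g+V).$$
\qed

\medskip
For $0<2r\le r'\le r_0$, let $\chi_{r,r'}$ be the function that is $0$ where $\rho\le r$, is $1$ where $\rho\ge r'$, and is affine in $\log\rho$ in between. Summing Lemma \ref{small} over dyadic values of $t$ gives
\begin{equation}\label{logcut}
\int_{\Sigma^2}|\nabla\chi_{r,r'}|^2d\sigma\le\frac{C(g+V)}{\log(r'/r)} .
\end{equation}

\section{Nearby sheets of an $f$-minimal surface}\label{sheets}

Let $\ep>0$ be smaller than a constant depending only on $(M,\bar g,f)$, and set
$$s=\ep^5,\qquad\delta=s^4 .$$
A point $x$ is \emph{regular} if $x\in\Sigma^1$ and $\rho(x)\ge\ep^4$.

Suppose that $x\in\Sigma^2$ and $\rho(x)\ge\ep^4/2$, and scale by $1/s$. By (G), as $\ep\to0$ the disk $B_{1000s}(x)$ becomes arbitrarily close, with any fixed number of derivatives, to a flat disk in Euclidean space. In particular this disk is embedded, and its normal exponential map is injective on vectors of length less than $1000s$. We use these facts without further comment.

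Let $d_D(x,y)$ be the distance in $\Sigma\times\Sigma$ from $(x,y)$ to $D$. A pair of regular points is \emph{bad} if $d_D(x,y)\le30s$. Let $E\subset\Sigma\times\Sigma$ be the $s$-neighborhood of the set of bad pairs, and put $E_x=\{y:(x,y)\in E\}$.

\begin{lemma}\label{count}
We have
\begin{equation}\label{E}
\int_\Sigma\Area(E_x)\,d\sigma(x)\le Cs^3\ell .
\end{equation}
Moreover, if $y_1,\dots,y_n$ are regular points with mutual distances at least $s$, then
\begin{enumerate}
\item $n\le CV/s^2$;
\item at most $C\ell/s$ of the pairs $(y_i,y_j)$ are bad;
\item for regular $x$, at most $\beta(x):=Cs^{-2}\Area(E_x)$ of the pairs $(x,y_i)$ are bad.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof}. Let $(x,y)\in D$ lie within distance $31s$ of a pair of regular points. We claim that $D$ has length at least $s$ in the ball of radius $3s$ about $(x,y)$.

Let $v$ be the signed distance to $\iota(B_{100s}(y))$, defined near $\iota(y)$. Then $|\on^2v|\le C\ep^{-4}$ and $\on^2v(\on v,\cdot)=0$. The function $\bar\Delta v-\langle\on f,\on v\rangle$ vanishes on $\{v=0\}$, and by the Riccati equation it is bounded by $C\ep^{-8}|v|$. So on $B_s(x)$, formula (\ref{lap}) gives
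$$|\Delta_fv|\le C\ep^{-8}|v|+C\ep^{-4}|\nabla v| .$$
After scaling by $1/s$ the lower order coefficients are $O(\ep)$, so the weak and strong maximum principles hold on $B_r(x)$ for $r<s$. Since $v(x)=0$, the function $v$ vanishes at some point $x'$ of each circle $\partial B_r(x)$. Thus $\iota(x')=\iota(y')$ for some $y'\in B_{2s}(y)$. Also $x'\ne y'$, because $x\notin B_{1000s}(y)$. Hence the $1$-Lipschitz function $(x',y')\mapsto d_\Sigma(x,x')$ takes every value in $(0,s)$ on the part of $D$ in the ball. This proves the claim.

It follows that the ball of radius $35s$ about any point of $E$ contains length at least $s$ of $D$. The points of $D$ that occur lie over $\Omega_2$, and the ball of radius $35s$ about each of them has measure at most $Cs^4$. Fubini's theorem gives (\ref{E}).

The disks $B_{s/2}(y_i)$ are disjoint and have area at least $cs^2$, which gives (1). If $(y_i,y_j)$ is bad, then $B_{s/2}(y_i)\times B_{s/2}(y_j)\subset E$. If $(x,y_i)$ is bad, then $B_{s/2}(y_i)\subset E_x$. These give (2) and (3).
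\qed

\begin{lemma}\label{graph}
Let $x,y$ be regular points with
$$d_M(\iota x,\iota y)\le2\delta,\qquad d_\Sigma(x,y)\ge10s,\qquad d_D(x,y)>10s .$$
Then an open set between $B_s(y)$ and $B_{5s}(y)$ is the normal graph of a nowhere vanishing function $u$ over $B_{2s}(x)$, and the graph map is $2$-bi-Lipschitz. If the normal is chosen so that $u>0$, then $u(x)\le2d_M(\iota x,\iota y)$ and
\begin{equation}\label{super}
\Delta_fu\le-\tfrac k2u\qquad\text{on }B_{2s}(x).
\end{equation}
\end{lemma}

\noindent\textbf{Proof}. The disks $B_{5s}(x)$ and $B_{5s}(y)$ have disjoint images. Scale by $1/s$. Along any sequence with $\ep\to0$, they subconverge smoothly to two flat disks with a common center. These coincide, since a transverse intersection would persist. So for small $\ep$ we obtain a nowhere vanishing graph function $u$ over $B_{3s}(x)$ whose scaled $C^3$ norm is small.

Both disks are $f$-minimal. Subtracting the two equations shows that the scaled function solves a homogeneous linear uniformly elliptic equation with $C^1$-bounded coefficients. The Harnack inequality and Schauder estimates give
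$$s|\nabla u|+s^2|\nabla^2u|\le Cu\qquad\text{on }B_{2s}(x).$$
The foot point of $y$ is within $C\delta$ of $x$, and there $u\le d_M(\iota x,\iota y)$. Hence $u(x)\le2d_M(\iota x,\iota y)$, and $u\le C\delta$ on $B_{2s}(x)$.

In the scaled metric, the weighted mean curvature of the graph differs from its linearization by a quadratic term in $(u,\nabla u,\nabla^2u)$. Scaling back,
$$|L_fu|\le Cs^{-3}u^2\le C\delta s^{-3}u=Csu .$$
As $|A|^2+\Ric_f(\nu,\nu)\ge k$, we obtain (\ref{super}).
\qed

\section{Area estimate for immersed $f$-minimal surfaces}\label{area}

\noindent\textbf{Proof of Theorem \ref{main}}. Let $\gamma>0$ be a small constant depending only on $(M,\bar g,f)$, and put
\begin{equation}\label{choice}
\ep=\exp\Big(-\frac{1+g/V}{\gamma}\Big).
\end{equation}
We will show that the two inequalities
\begin{equation}\label{contra}
V\ge\delta^{-2},\qquad\ell\le\delta^7V^2
\end{equation}
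cannot both hold. Then $V^2\le\delta^{-7}(V+\ell)$, which is (\ref{main1}) because $\delta=\ep^{20}$. If $V\le g$, then (\ref{main2}) is trivial, and otherwise it follows from (\ref{main1}). So assume (\ref{contra}).

\medskip
\noindent\emph{Step 1. The surface of pairs.} Let $\tilde\Sigma$ be the two-sheeted cover of $\Sigma$ formed by the unit normals. Let $P$ be the set of triples $p=(\xi,y,u)$ such that $\xi\in\tilde\Sigma$ is based at a point $x$, the points $x$ and $y$ lie over the interior of $\Omega_1$ and have $\rho>\ep^4$, and
$$0<u<2\delta,\qquad\exp(u\xi)=\iota(y),\qquad d_D(x,y)>10s .$$
We regard $x,\xi,y,u$ as functions of $p$, and use primes for those of $p'$.

The normal segment does not return to $B_{1000s}(x)$, so Lemma \ref{graph} applies to $(x,y)$. Therefore $P$ is a smooth surface, and $p\mapsto\xi$ and $p\mapsto y$ are local diffeomorphisms. We give $P$ the metric, the weight $f$ and the weighted measure $dv$ pulled back by $p\mapsto x$. Then $p\mapsto y$ is locally $2$-bi-Lipschitz, and $u$ satisfies (\ref{super}) on $P$.

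Let $P_\xi$ be the fiber over $\xi$. By Lemma \ref{graph}, the endpoints $y$ of distinct elements of $P_\xi$ have distance at least $s$. So Lemma \ref{count} applies to them. In particular $\#P_\xi\le CV/s^2$.

Let $\omega(x,y)$ be $0$ where $d_D\le15s$, be $1$ where $d_D\ge20s$, and be affine in $d_D$ in between. Put
$$\alpha=\zeta\,\chi_{\ep^2,\ep},\qquad\chi=\chi_{2\ep^4,\ep^3},\qquad m(p)=\chi(y)^2\omega(x,y)^2 .$$
The set $\{\alpha(x)m>0,\ u\le\delta\}$ has compact closure in $P$. Indeed, a limit with $u=0$ would give a point of $D$ at which $d_D\ge15s$.

We count the sheets between $x$ and $y$ in two ways:
$$R(p)=\sum_{p'\in P_\xi,\ u'<u}m(p'),\qquad J(p)=\sum_{p'\in P_\xi,\ u'<u}m(p')\,\omega(y,y')^2 .$$
Clearly $J\le R$. The function $J$ is locally Lipschitz over a neighborhood of the support of $\alpha$. To see this, note that locally its nonzero terms come from finitely many smooth sections of $P$, by the same compactness. A section other than that of $p$ enters or leaves the sum only where $u'=u$. There $(y,y')\in D$, so $\omega(y,y')$ vanishes nearby.

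Let $N=c_2\delta V$, where $c_2$ is fixed in Step 2. By (\ref{contra}), $N\ge1$ for small $\gamma$. With $a(t)=\min\{1,(2-t)_+\}$, define the test function
$$w(p)=\alpha(x)\,\chi(y)\,\omega(x,y)\,a\big(J(p)/N\big).$$
The vector field $w^2(1/u-1/\delta)_+\nabla u$ is Lipschitz and compactly supported in $P$. Integrating its weighted divergence and using (\ref{super}),
$$\frac k2\int_{\{u<\delta\}}\Big(1-\frac u\delta\Big)w^2dv\le\int_{\{u<\delta\}}\Big(2w|\nabla w|\frac{|\nabla u|}{u}-w^2\frac{|\nabla u|^2}{u^2}\Big)dv .$$
Hence
\begin{equation}\label{stab}
\frac k4\int_{\{u<\delta/2\}}w^2dv\le\int_{\{u<\delta\}}|\nabla w|^2dv .
\end{equation}

\medskip
\noindent\emph{Step 2. There are many pairs.} We claim that $c_2$ can be chosen so that
\begin{equation}\label{lower}
\int_{\{u<\delta/2\}}w^2dv\ge\tfrac12NV .
\end{equation}

Let $G=\iota^{-1}\Omega_0\cap\{\rho\ge\ep\}$. On this set $\alpha=1$. By Lemmas \ref{tight} and \ref{small} and (\ref{choice}),
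$$V_f(G)\ge\tfrac34V-C\ep^2(g+V)\ge\tfrac23V .$$
Partition $\Omega_0$ into at most $C\delta^{-3}$ Borel sets $Q$ of diameter at most $\delta/8$. Call $Q$ \emph{rich} if $\Area(G\cap\iota^{-1}Q)\ge c_1\delta^3V$. For a small constant $c_1$, the sets that are not rich carry weighted area at most $V/12$ of $G$. By (\ref{E}) and (\ref{contra}), $\Area(E_x)\le\delta^4V$ outside a set of area $C\delta^3V$. So there is $G'\subset G$ with $V_f(G')\ge V/2$ such that each $x\in G'$ lies over a rich $Q$ and has $\Area(E_x)\le\delta^4V$.

Fix $x\in G'$ and the corresponding $Q$. The set $B_{10s}(x)\cap\iota^{-1}Q$ has area at most $C\delta^2\le C\delta^4V$. Therefore
$$Y=(G\cap\iota^{-1}Q)\setminus\big(B_{10s}(x)\cup E_x\big)$$
has area at least $c_1\delta^3V/2$. For $z\in Y$, Lemma \ref{graph} gives $p=(\xi,y,u)\in P$ based at $x$, with $u\le\delta/4$ and $d_\Sigma(y,z)\le C\delta$. Since $\rho(z)\ge\ep$ and $d_D(x,z)>30s$, we have $m(p)=1$. Each $p$ arises from a set of $z$ of area at most $C\delta^2$. Thus, for a suitable $c_2$, one of the two normals $\xi$ at $x$ has at least $N=c_2\delta V$ elements $p\in P_\xi$ with $m=1$ and $u<\delta/2$.

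Order this fiber by $u$. The elements with $u<\delta/2$ and $R<N$ have total weight $\sum m\ge N$. On them $a(J/N)=1$, so $w^2=m$. Integrating over $G'$ proves (\ref{lower}).

\medskip
\noindent\emph{Step 3. No point is used too often.} Let
$$P'=\{p\in P:\ u<\delta,\ \alpha(x)>0,\ R(p)\le3N\},\qquad P'_\xi=P'\cap P_\xi .$$
If two elements of a fiber have the same $u$, their endpoints form a pair in $D$. Since $\ell<\infty$, this happens only for a null set of $\xi$. For the other $\xi$, consider the last element of $P'_\xi$ to get
\begin{equation}\label{margx}
\sum_{p\in P'_\xi}m(p)\le3N+1\le4N .
\end{equation}
We claim that also, for every $y\in\Sigma$,
\begin{equation}\label{margy}
\#\{p\in P':\ p\text{ has endpoint }y\}\le18N .
\end{equation}

Let $p_i=(\xi_i,y,u_i)$ be the distinct elements in question, with base points $x_i$. By injectivity of the normal exponential maps, $d_\Sigma(x_i,x_j)\ge1000s$ for $i\ne j$. Apply Lemma \ref{graph} to $(y,x_i)$, with a fixed choice of normal near $y$. A neighborhood of $x_i$ is then the graph of a nowhere vanishing function $v_i$ over $B_{2s}(y)$. By symmetry it suffices to show that the number $n$ of indices with $v_i>0$ is at most $9N$.

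Take two such indices for which $(x_i,x_j)$ is not bad. The two graphs are disjoint, so we may assume $0<v_j<v_i$ on $B_{2s}(y)$. The segment $t\mapsto\exp(t\xi_i)$, $0\le t\le u_i$, stays within distance $\delta$ of $\iota(y)$. It starts above the graph of $v_j$ and ends below it. So it meets that graph at a point $z$, at a time $t\in(0,u_i)$, and $d_\Sigma(z,x_j)\le C\delta$. Then
$$\rho(z)\ge\ep^2-C\delta\ge\ep^3,\qquad d_D(x_i,z)\ge20s .$$
Hence $(\xi_i,z,t)$ belongs to $P$ and contributes $1$ to $R(p_i)$. Different $j$ give different $z$.

By Lemma \ref{count} and (\ref{contra}), the number of bad pairs $(x_i,x_j)$ is at most $C\ell/s\le N^2$. It follows that
$$\binom n2-N^2\le\sum_{v_i>0}R(p_i)\le3Nn .$$
As $N\ge1$, this gives $n\le9N$, and (\ref{margy}) is proved.

\medskip
\noindent\emph{Step 4. The energy of $w$.} We have $\nabla w=0$ almost everywhere on $\{\alpha(x)=0\}$, so we work on $\{\alpha(x)>0,\ u<\delta\}$. Let $b(p)$ be the number of $p'\in P_\xi$ for which $(x,y')$ or $(y,y')$ is bad. Let $X$ be the set of $p$ such that $(x,y)$ is bad or $b(p)>s^2N$.

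By Lemma \ref{count}, $\int_\Sigma\beta\,d\sigma\le Cs\ell$ and
$$\sum_{p\in P_\xi}b(p)\le\frac{CV}{s^2}\beta(x)+\frac{C\ell}{s}.$$
Therefore
$$v(X)\le Cs\ell+\frac{CV\ell/s}{s^2N}\le\frac{C\ell}{s^3\delta}.$$
Each cutoff function above has gradient at most $C/s$, and $J$ has at most $CV/s^2$ terms. So $|\nabla w|\le C/(s^3\delta)$. Using (\ref{contra}) and $\delta=s^4$,
\begin{equation}\label{exc}
\int_X|\nabla w|^2dv\le\frac{C\ell}{s^9\delta^3}\le Cs^3NV .
\end{equation}

Now let $p\notin X$. Then $\omega(x,y)=1$ near $p$. If $J(p)>2N$, then $w=0$ near $p$. Otherwise $R(p)\le J(p)+b(p)\le3N$, so $p$ and all earlier elements of its fiber lie in $P'$. Put
$$S(\xi)=\sum_{p'\in P'_\xi}|\nabla\chi|^2(y').$$
When we differentiate $J$, derivatives of $\omega$ occur in at most $b(p)\le s^2N$ terms. The derivatives of $\chi$ are estimated by the Cauchy-Schwarz inequality. We obtain
$$|\nabla J|\le4\sqrt{J\,S}+CsN\le C\sqrt{NS}+CsN .$$
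Consequently, almost everywhere on $P'\setminus X$,
$$|\nabla w|^2\le3m|\nabla\alpha|^2(x)+12|\nabla\chi|^2(y)+Cm\Big(\frac SN+s^2\Big).$$
Sum over each fiber using (\ref{margx}), and integrate over the two-sheeted cover $\tilde\Sigma$:
$$\int_{P'\setminus X}|\nabla w|^2dv\le24N\int_\Sigma|\nabla\alpha|^2e^{-f}d\sigma+C\int_{P'}|\nabla\chi|^2(y)\,dv+Cs^2NV .$$
By (\ref{margy}) and the change of variables $p\mapsto y$,
$$\int_{P'}|\nabla\chi|^2(y)\,dv\le CN\int_{\Sigma^1}|\nabla\chi|^2d\sigma .$$
By (\ref{logcut}) and (\ref{choice}), both $\chi$ and $\chi_{\ep^2,\ep}$ have energy at most $C\gamma V$ on $\Sigma^2$. Together with (\ref{zeta}) and (\ref{exc}), this yields
\begin{equation}\label{upper}
\int_{\{u<\delta\}}|\nabla w|^2dv\le\Big(\frac{48k}{1000}+C\gamma+Cs^2\Big)NV .
\end{equation}

Combining (\ref{stab}), (\ref{lower}) and (\ref{upper}) gives
$$\frac k8\le\frac{48k}{1000}+C\gamma+Cs^2 .$$
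Since $s\le e^{-5/\gamma}$, this is false for small $\gamma$. So (\ref{contra}) cannot hold, and the theorem follows.
\qed

\begin{remark}\label{sharp}
For $N$ distinct great spheres in $\mathbb S^3$ we have $g=0$, $V=4\pi N$ and $\ell_{\mathbb S^3}=2\sqrt2\pi N(N-1)$. So the exponent of $\ell$ in (\ref{main2}) cannot be lowered.

There are also connected examples. A fixed annulus in $\mathbb R^2$ contains primitive closed Abresch-Langer curves $\Gamma$ of arbitrarily large length $L$ \cite{AL}. They are geodesics of a fixed conformal metric, so two distinct short arcs cross at most once. Hence $\Gamma$ has $O(L^2)$ pairs of points with the same image. The genus zero self-shrinker $\Gamma\times\mathbb R$ then has $V\ge cL$ and $\ell_\Omega\le C_\Omega L^2$.
\end{remark}

\begin{remark}
We do not determine the optimal dependence on the genus in (\ref{main2}). Some dependence is necessary. Lawson's embedded surface $\xi_{n,n}$ \cite{L} has genus $n^2$ and is $O(1/n)$-dense in $\mathbb S^3$, so its area is at least $cn$ by the Heintze-Karcher inequality. Thus $g$ cannot be replaced by a power smaller than $g^{1/2}$.
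\end{remark}

\section{Compactness of immersed $f$-minimal surfaces}\label{cpt}

Once the area is bounded, we can follow the scheme of \cite{CS,CM1,CMZ}. We need the local removable singularity theorem of Meeks-P\'erez-Ros \cite{MPR}: \emph{a minimal lamination of a punctured ball about a point $p$ of a Riemannian three-manifold extends across $p$ as a minimal lamination if $|A|\le C/d(\cdot,p)$.} This theorem, the monotonicity formula and Allard's theorem \cite{A} apply to $f$-minimal surfaces, which are minimal for $e^{-f}\bar g$.

\medskip
\noindent\textbf{Proof of Theorem \ref{compact}}. By Theorem \ref{main}, $V_f(\Sigma_i)$ is bounded. The proofs of Lemma \ref{GB}, of (\ref{epsreg}) and of the claim in Lemma \ref{count} apply over any compact set, with constants depending on that set. Hence the area and the total curvature of $\Sigma_i$ are locally uniformly bounded.

Pass to a subsequence for which the varifolds of $\Sigma_i$ and the images in $M$ of the measures $|A|^2d\sigma$ converge. By (\ref{epsreg}), $|A|$ is locally uniformly bounded away from a locally finite set $\mathcal S$ of atoms of the limit curvature measure. Near each point of $M\setminus\mathcal S$, the surface $\Sigma_i$ thus consists of boundedly many graphical disks. For a further subsequence they converge smoothly. Call the limit $\Sigma$. It has finite weighted area.

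Each $\Sigma_i$ meets $\Omega_0$ by Lemma \ref{tight}. The monotonicity formula gives a lower area bound near $\Omega_0$, and locally uniform upper bounds $Cr^2$ for the area in balls of radius $r$. So no area concentrates on $\mathcal S$, and $\Sigma$ is nonempty. This proves (1).

Now assume that $\ell_{\Omega'}(\Sigma_i)\to0$ for all compact $\Omega'$. By the claim in Lemma \ref{count}, over any compact subset of $M\setminus\mathcal S$ the surface $\Sigma_i$ has no double points for large $i$. By the strong maximum principle, the limit disks are locally disjoint or equal. So $\Sigma$ is embedded in $M\setminus\mathcal S$, with locally constant multiplicity.

Suppose that a component of $\Sigma$ has multiplicity at least two. Let $\Sigma'$ be this component, or its two-sided cover if it is one-sided. Over compact subsets of $\Sigma'$ the sheets of $\Sigma_i$ are ordered normal graphs. By the Harnack inequality, the normalized differences of the top and bottom sheets subconverge to a positive solution of $L_fu=0$. As in \cite{FCS}, it follows that
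$$k\int_{\Sigma'}\varphi^2e^{-f}d\sigma\le\int_{\Sigma'}|\nabla\varphi|^2e^{-f}d\sigma$$
for compactly supported Lipschitz functions $\varphi$. Take for $\varphi$ a slowly decaying cutoff at infinity, as in \cite{CMZ}, multiplied by logarithmic cutoffs about the finitely many points of $\mathcal S$ in its support. The finite weighted area and the quadratic area bounds allow $\varphi\to1$ with the right side tending to zero. This is a contradiction, so the multiplicity is one.

Let $p\in\mathcal S$. The total curvature of $\Sigma$ near $p$ is finite, so (\ref{epsreg}) gives $|A|\le C/d(\cdot,p)$ near $p$. By \cite{MPR}, $\Sigma$ extends across $p$ as a lamination. Its area is finite, so it is a smooth embedded surface near $p$. The varifold limit has multiplicity one. Allard's theorem now shows that $\Sigma_i$ is embedded near $p$ for large $i$ and converges smoothly there. Every compact subsurface of the limit embeds in $\Sigma_i$ for large $i$, so the limit has genus at most $g$. This proves (2).

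For the last assertion, apply (2) to a sequence of nonembedded surfaces with $\ell_M(\Sigma_i)\to0$ to get a contradiction.
\qed

\end{document}
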